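\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cF{\mathcal F}\def\cZ{\mathcal Z}
\def\gG{\mathfrak g}\def\gn{\mathfrak n}\def\gu{\mathfrak u}
\def\l{\lambda}\def\a{\alpha}\def\om{\omega}\def\e{\varepsilon}\def\f{\varphi}
\def\D{\Delta}\def\hn{\widehat\nu}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}
\def\spn{\operatorname{span}}\def\supp{\operatorname{supp}}
\def\ad{\operatorname{ad}}\def\rank{\operatorname{rank}}\def\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

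\begin{document}

\title[Titchmarsh--Weyl functions and Lyapunov exponents]
{On Titchmarsh--Weyl functions of ergodic symmetric systems and Kotani's theorem
for operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order symmetric systems on the line with ergodic coefficients.
If the half-line deficiency indices differ by $\hn$, then $\hn$ Lyapunov
exponents vanish at every real energy. We prove that if any further exponents
vanish on a set of positive measure, then a block of the characteristic matrix
is determined by the coefficients on the left half-line. Kotani and Simon
treated the case in which all exponents vanish. As an application, we extend
Kotani's theorem to the operators $P(i\,d/dx)+q$, where $P$ is an even or odd
real polynomial of any degree $N\geq2$. For every bounded ergodic
nondeterministic potential $q$, the absolutely continuous spectrum is empty if
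$N$ is even and has multiplicity one if $N$ is odd. We also extend Kotani's
theorem to discrete Schr\"odinger operators on strips. No independence, Markov
property or mixing is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Let $J$ be an $N\times N$ matrix with $J^*=J^{-1}=-J$. Put
$\nu_\pm=\dim\ker(iJ\mp I)$ and suppose that $\nu_+\geq1$ and
$\hn:=\nu_--\nu_+\geq0$. This paper deals with symmetric systems
\begin{equation}\label{1.1}
Jy'(x)-B_\om(x)y(x)=\l\D_\om(x)y(x),\qquad x\in\bR,
\end{equation}
whose coefficients $B_\om=B_\om^*$ and $\D_\om\geq0$ are \emph{ergodic}. This
means that $\om$ runs over a standard probability space $(\Omega,\cF,\bP)$ with
an invertible, ergodic, measure preserving map $S$, and that replacing $\om$ by
$S\om$ amounts to replacing $x$ by $x+1$. The length of the step plays no role.
In particular, ergodic flows are included, since their time-$h$ maps are ergodic
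for all but countably many $h$. We assume that
$\bE\int_0^1(\|B_\om\|+\|\D_\om\|)\,dx<\infty$. We also assume that the system
is almost surely (a.s.) definite, i.e., no nonzero solution satisfies
$\D_\om y=0$ a.e.

Let $\cF_t$ be the $\sigma$-algebra generated by the coefficients on
$(-\infty,t)$, and take $\cF$ to be generated by all the $\cF_t$. We call
$\cF_0$ \emph{the past}. The coefficients are \emph{deterministic} if
$\cF_0=\cF$ up to null sets, and \emph{nondeterministic} otherwise.

On the right half-line the system \eqref{1.1} has deficiency indices
$(\nu_+,\nu_-)$. They are unequal if $\hn>0$, as happens for differential
operators of odd order. Titchmarsh--Weyl functions for this situation were
constructed by Hinton and Schneider \cite{HS} and, for arbitrary deficiency
indices, by Albeverio, Malamud and Mogilevskii \cite{AMM}. The $m$-function of
\cite[Section 6.1]{AMM} has a constant diagonal block $\frac i2I$ of size $\hn$.
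This reflects the presence of absolutely continuous spectrum of multiplicity
$\hn$, whatever the coefficients are. Accordingly, at least $\hn$ of the $N$
Lyapunov exponents of \eqref{1.1} vanish at every real $\l$. The basic spectral
question is whether there is any more absolutely continuous spectrum than this.

For Schr\"odinger operators an answer is given by Kotani's theorem \cite{Kot}
(see \cite{Sim} for the discrete case). If the potential is nondeterministic,
then the Lyapunov exponent is positive for a.e.\ $\l$ and there is no absolutely
continuous spectrum. For matrix Schr\"odinger operators and strips, Kotani and
Simon \cite{KS} proved that the absolutely continuous multiplicity equals the
number of vanishing exponents. They also proved that the potential is
deterministic if \emph{all} exponents vanish on a set of positive measure. Thus
their theorem concerns the largest exponent, whereas absence of absolutely
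continuous spectrum depends on the smallest nonnegative one. For scalar
operators of order $N\geq3$ the difference is essential, because at high
energies the largest exponent is positive even for the zero potential. The
known simplicity criteria, such as \cite{GR,GM,AV}, reach the smallest exponent
and apply at individual energies, but they require independence or a similar
product structure.

We therefore consider two problems:

-- to find what the vanishing of only some of the exponents implies for the
Weyl functions of a general system \eqref{1.1};

-- to decide whether nondeterminism by itself excludes such vanishing for
operators of higher order and for strips.

For $\l\in\bC_+$ let $V(\om,\l)$ and $U(\om,\l)$ be the spaces of values $y(0)$
of the solutions for which $(\D_\om y,y)$ is integrable at $+\infty$ and at
$-\infty$, respectively. These are the subspaces described by the two half-line
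Titchmarsh--Weyl functions. They are complementary, of dimensions $\nu_+$ and
$\nu_-$. Let $\Pi(\om,\l)$ be the projection onto $V$ along $U$. Then
\begin{equation}\label{1.2}
M(\om,\l)=\bigl(\tfrac12I-\Pi(\om,\l)\bigr)J
\end{equation}
is the characteristic matrix of the system on the line.

Denote by $\cA(\om,\l)$ the linear span of the differences $\Pi'-\Pi''$, where
$\Pi'$ and $\Pi''$ belong to the support of the conditional distribution of
$\Pi(\cdot,\l)$ given the past. The space $U$ depends only on the past.
Therefore each $D\in\cA(\om,\l)$ vanishes on $U$ and takes values in $U$, and we
regard $D$ as an operator from $V$ to $U$. The first problem is answered as
follows.

\begin{theorem}\label{th1.1}
Let $1\leq j\leq\nu_+$. Suppose that at least $\hn+2j$ Lyapunov exponents of
\eqref{1.1} vanish on a set of real $\l$ of positive Lebesgue measure. Then for
every $\l\in\bC_+$ and a.e.\ $\om$ there are subspaces $X\subset V(\om,\l)$ and
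$Y\subset U(\om,\l)^*$ such that $\dim X=j$, $\dim Y=\hn+j$ and
\[
\f(Dv)=0,\qquad v\in X,\quad\f\in Y,\quad D\in\cA(\om,\l).
\]
\end{theorem}

In other words, a block of size $(\hn+j)\times j$ of the characteristic matrix
is determined by the past. For $j=\nu_+$ the conclusion is $\cA=\{0\}$, which is
the situation of \cite{Kot,KS}. The next two theorems answer the second problem.

\begin{theorem}\label{th1.2}
Let $P$ be a real polynomial of degree $N\geq2$ with $P(-\xi)=(-1)^NP(\xi)$. Let
$q_\om$ be a real, uniformly bounded, ergodic and nondeterministic potential,
and let $L_\om=P(i\,d/dx)+q_\om$ in $L^2(\bR)$. Then:

1) if $N$ is even, then for a.e.\ $\l\in\bR$ none of the $N$ Lyapunov exponents
vanishes, and a.s.\ $L_\om$ has no absolutely continuous spectrum;

2) if $N$ is odd, then for a.e.\ $\l\in\bR$ exactly one exponent vanishes, and
a.s.\ the absolutely continuous part of $L_\om$ is unitarily equivalent to
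multiplication by the independent variable in $L^2(\bR)$.
\end{theorem}

\begin{theorem}\label{th1.3}
Let $H_\om$ be the sum of the adjacency operator of the strip
$\bZ\times\{1,\dots,W\}$ and a real, uniformly bounded potential $q_\om(n,k)$
which is ergodic with respect to $n$. Suppose that $q_\om(0,1)$ is not a.s.\
equal to a measurable function of the values $q_\om(n,k)$, $n<0$, and
$q_\om(0,k)$, $k\geq2$. Then for a.e.\ $\l\in\bR$ none of the $2W$ Lyapunov
exponents vanishes, and a.s.\ $H_\om$ has no absolutely continuous spectrum.
\end{theorem}

For $N=2$ and for $W=1$ these are the theorems of \cite{Kot} and \cite{Sim}. To
our knowledge they are new for all $N\geq3$ and $W\geq2$. Theorem \ref{th1.2}
applies, for example, to $q(x)=\sum_k\xi_kf(x-k)$, where $f\neq0$ is real,
bounded and supported in $[0,1]$, and $(\xi_k)$ is any real, finite-valued
ergodic sequence of positive entropy. The form of the operator matters. Theorem
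\ref{th1.2} becomes false if several coefficients are allowed to be random, and
Theorem \ref{th1.3} becomes false if the boundary site is replaced by an
interior one (Remarks \ref{rem5.6} and \ref{rem4.1}).

The proof of Theorem \ref{th1.1} combines Kotani's use of the boundary
uniqueness theorem with a martingale argument of the kind introduced by
Furstenberg \cite{Fur} and developed in \cite{GR}. Lemma \ref{lem3.1} is related
to Ledrappier's invariance principle \cite{Led} and to the theorem of Bougerol
and Picard \cite{BP} on affine recursions with independent coefficients.

Kotani's proof ends with the Borg--Marchenko theorem. This step has no
counterpart here: Theorem \ref{th1.1} may give only one unspecified matrix
entry, while the inverse theory for higher orders requires much more data (see
\cite{Yur} and the account in \cite{Bon}). Instead we attach a Lie algebra to
the set of futures compatible with a given past. It plays the part that the Lie
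algebra of the Zariski closure plays in \cite{GM}. It is defined in the sectors
of the classical asymptotic theory \cite{BDT}. The main points are that its
weights do not change across a Stokes ray (Lemma \ref{lem5.4}) and that no
weight can be missing in a whole half-plane (Lemma \ref{lem5.5}).

\section{Preliminaries}
\subsection{Notations}
We write $\bC_+$ for the upper half-plane and $e_j$ for the coordinate vectors.
The Hermitian form $[u,v]=-i(Ju,v)$ has $\nu_-$ positive and $\nu_+$ negative
squares. The dual space $U^*$ is identified with the space of row vectors
annihilating $V$. For an invertible matrix function $R(\om)$, the cocycle $R_t$,
$t\in\bZ$, is defined by $R_0=I$ and $R_{t+1}(\om)=R(S^t\om)R_t(\om)$.

\subsection{Ergodic theorems and conditional distributions}
We use two classical results.

\emph{Oseledets' theorem} \cite{Os}. If $\log^+\|R^{\pm1}\|$ are integrable,
then the space is a direct sum of measurable invariant subbundles, one for each
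Lyapunov exponent $\gamma$. For nonzero $v$ in such a subbundle,
$t^{-1}\log|R_tv|\to\gamma$ as $t\to\pm\infty$. The theorem also applies to the
restriction of $R$ to a measurable invariant subbundle. Hence every such
subbundle is the sum of its intersections with the Oseledets subbundles.

\emph{Atkinson's theorem} \cite{Atk}. Let $\phi$ be real and integrable with
$\bE\phi=0$, and let $\bP(G)>0$. Then for a.e.\ $\om\in G$ there are infinitely
many $t\geq1$ with $S^t\om\in G$ and $|\sum_{s=0}^{t-1}\phi(S^s\om)|<1$.

Let $F$ be a measurable function on $\Omega$ with values in a finite-dimensional
Hilbert space, and let $\mu_\om$ be its conditional distribution given $\cF_0$.
We put
\[
\cL_F(\om)=\spn\supp\mu_\om,\qquad
\cA_F(\om)=\spn\{\xi-\xi':\xi,\xi'\in\supp\mu_\om\}.
\]
A \emph{sample} is a random sequence $\om_0,\om_1,\dots$ with distribution
$\int\bP_\om^{\otimes\infty}\,d\bP(\om)$, where $\bP_\om$ is the conditional
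probability given $\cF_0$. Each $\om_i$ has distribution $\bP$, and a.s.\ all
the $\om_i$ have the same past. For each fixed $F$ one has a.s.
\begin{equation}\label{2.1}
\cL_F(\om_k)=\spn_i F(\om_i),\qquad
\cA_F(\om_k)=\spn_i\bigl(F(\om_i)-F(\om_0)\bigr),\qquad k\geq0.
\end{equation}

\subsection{Weyl subspaces}
Let $T(\om,\l)$ be the transfer matrix of \eqref{1.1} from $0$ to $1$. In this
section and the next we use only the following properties.

(W1) $T$ is entire in $\l$ and $\cF_1$-measurable in $\om$, and
$\log^+\|T^{\pm1}\|$ are integrable for each $\l$. For real $\l$ the matrix $T$
preserves $[\cdot,\cdot]$.

(W2) $\Pi(\om,\l)$ is a projection, holomorphic in $\l\in\bC_+$ and measurable
in $\om$. The form $[\cdot,\cdot]$ is negative on its range $V$ and positive on
its kernel $U$. The space $U$ is $\cF_0$-measurable.

(W3) $\Pi(S\om,\l)T(\om,\l)=T(\om,\l)\Pi(\om,\l)$.

Only (W2) needs comment. Let $\l$ range over a bounded set. By definiteness
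there are $b,c>0$ such that, with positive probability, all solutions satisfy
$|y(0)|^2\leq c\int_{-b}^b(\D_\om y,y)\,dx$. By ergodicity, a.s.\ the same
estimate holds around the points of a sequence tending to $+\infty$. Solutions
starting in $V$ tend to zero along this sequence. Since
$[y,y]'=2\im\l\,(\D_\om y,y)$, the space $V$ is negative. In the same way $U$ is
positive. Thus both half-line problems have minimal deficiency indices, and the
dimensions and the holomorphy of $V$ and $U$ follow from
\cite[Section 6.1]{AMM}.

For $u=v+w$ with $v\in V$ and $w\in U$, formula \eqref{1.2} gives
\begin{equation}\label{2.2}
2\im(MJ^{-1}u,J^{-1}u)=[w,w]-[v,v]\geq0.
\end{equation}
So $M$ is a Nevanlinna function, and the entries of $\Pi$ are of bounded type in
$\bC_+$. By Fubini's theorem, for a.e.\ real $\l$ the limit $\Pi(\om,\l+i0)$
exists a.s. It is a projection of rank $\nu_+$ satisfying (W3) and \eqref{2.2}.

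\begin{proposition}\label{pr2.1}
For real $\l$ the number of vanishing exponents is $\hn+2j$ with an integer
$j\geq0$, and the numbers of positive and of negative exponents both equal
$\nu_+-j$. For a.e.\ $\l$ with $j=0$ one has $\rank\im M(\om,\l+i0)=\hn$ a.s.
\end{proposition}
\begin{proof}
The equality $T_t^{-1}=J^{-1}T_t^*J$ shows that the exponents are symmetric
about zero. The vectors with negative exponents form a neutral subspace, whose
dimension is at most $\nu_+$. This proves the first statement.

Let $V$ and $U$ be the range and the kernel of $\Pi(\om,\l+i0)$. The form
$[\cdot,\cdot]$ is semidefinite on each of them, and by \eqref{2.2} the rank of
$\im M$ is the sum of its ranks on $V$ and on $U$. The rank on $U$ is at least
$\nu_--\nu_+=\hn$. On the other hand, the quotients of $V$ and $U$ by the
kernels of the form carry invariant measurable norms. By the Poincar\'e
recurrence theorem all exponents on these quotients vanish. Hence the sum of the
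two ranks is at most $\hn+2j$.
\end{proof}

\subsection{A lemma on bounded holomorphic functions}
\begin{lemma}\label{lem2.2}
Let $f_1,\dots,f_p$ be bounded holomorphic functions in the domain
$|\zeta|>\rho$, $|\arg\zeta|<3\pi/4$, none of them identically zero, and let
$h>0$. Then there is a sequence of real $x\to+\infty$ along which
$f_k(x+ih)/f_k(x-ih)\to1$ for all $k$.
\end{lemma}
\begin{proof}
We may assume $|f_k|\leq1$. As a function of $\zeta^{2/3}$, the product
$f_1\cdots f_p$ is bounded and holomorphic in a right half-plane. By the
Phragm\'en--Lindel\"of principle it cannot decay faster than every exponential
on the real axis. So there are $c>0$ and arbitrarily large $r$ such that
$|f_k(r)|\geq\exp(-cr^{2/3})$ for all $k$.

For such $r$, apply Jensen's formula and Landau's lemma
\cite[\S3.9, Lemma $\a$]{Tit} in the disc $|\zeta-r|\leq r/2$. They show that
$f_k$ has $O(r^{2/3})$ zeros $a$ with $|a-r|\leq r/4$ and that
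\[
\frac{f_k'(\zeta)}{f_k(\zeta)}=\sum_a\frac1{\zeta-a}+O(r^{-1/3}),
\qquad|\zeta-r|\leq r/8.
\]
The integral of $|\zeta-a|^{-1}$ over the rectangle $[r,11r/10]\times[-h,h]$ is
$O(\log r)$. Hence the average of $\sum_k\int_{-h}^h|f_k'/f_k|(x+iy)\,dy$ over
$x\in[r,11r/10]$ is $O(r^{-1/3}\log r)$. Choose $x$ at which this sum does not
exceed its average.
\end{proof}

\section{Vanishing exponents and Weyl functions}
\begin{lemma}\label{lem3.1}
Let $R$ be $\cF_1$-measurable with $\log^+\|R^{\pm1}\|$ integrable, and let
$F(S\om)=R(\om)F(\om)$ a.s. Then:

1) the bundles $\cL_F$ and $\cA_F$ are invariant under $R$;

2) all Lyapunov exponents of $R$ on $\cA_F$ are strictly positive.
\end{lemma}
\begin{proof}
1) For $t\geq0$ the matrix $R_t$ is $\cF_t$-measurable and
$F=R_t^{-1}(F\circ S^t)$. Therefore the conditional distribution $\mu_\om^t$ of
$F$ given $\cF_t$ is the image of $\mu_{S^t\om}$ under $R_t(\om)^{-1}$. Since
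$F(\om)\in\supp\mu_\om$ a.s., one has $\supp\mu^1_\om\subset\supp\mu_\om$ a.s.
Thus $\cL_F(S\om)\subset R(\om)\cL_F(\om)$. The dimensions of the two sides have
the same expectation, so equality holds a.s. The same argument applies to
$\cA_F$.

2) Assume $\cA_F\neq\{0\}$. Let $\sigma_\om$ be the distribution of the
difference of two independent vectors with distribution $\mu_\om$. Its support
spans $\cA_F(\om)$, so
\[
c(\om):=\min_{e\in\cA_F(\om),\,|e|=1}\int\min(1,|(\xi,e)|)\,d\sigma_\om(\xi)>0.
\]
Choose $c_0>0$ so that $G=\{c\geq c_0\}$ has positive probability. Let $s_t$ be
the norm of the restriction of $R_t(\om)^{-1}$ to $\cA_F(S^t\om)$. If $e$ is a
corresponding unit singular vector, then $|R_t^{-1}\xi|\geq s_t|(\xi,e)|$ on
this space. Hence
\begin{equation}\label{3.1}
\int\min(1,|R_t(\om)^{-1}\xi|)\,d\sigma_{S^t\om}(\xi)
\geq\min(1,s_t)\,c(S^t\om).
\end{equation}
By the martingale convergence theorem, $\mu_\om^t$ a.s.\ tends weakly to the
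unit mass at $F(\om)$. So the left side of \eqref{3.1} tends to zero, and
$s_t\to0$ along the times at which $S^t\om\in G$.

Let $\cA'$ be an Oseledets subbundle of $\cA_F$ with exponent $\gamma$, and put
$\phi=\log|\det(R|_{\cA'})|$. This function is integrable, with mean
$\gamma\dim\cA'$. Its Birkhoff sums are at least $-\dim\cA'\cdot\log s_t$, so
they tend to $+\infty$ along the visits to $G$. The ergodic theorem excludes
$\gamma<0$, and Atkinson's theorem excludes $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Let $E$ be the given set of real $\l$. After removing a null set we may assume
that $\Pi(\om)=\Pi(\om,\l+i0)$ exists a.s.\ for each $\l\in E$. Fix such a $\l$
and apply Lemma \ref{lem3.1} with $F=\Pi$ and $R:D\mapsto TDT^{-1}$. It shows
that for $D\in\cA_\Pi(\om)$ the matrix $T_tDT_t^{-1}$ decays exponentially as
$t\to-\infty$.

The range of $\Pi$ is an invariant bundle of dimension $\nu_+$. The row vectors
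$\f$ with $\f\Pi=0$ form a bundle of dimension $\nu_-$, which is invariant under
$\f\mapsto\f T^{-1}$. By Proposition \ref{pr2.1} each of these bundles has at
most $\nu_+-j$ negative exponents. So they contain subspaces $X$ and $Y$, of
dimensions $j$ and $\hn+j$, on which $|T_tv|$ and $|\f T_t^{-1}|$ grow at most
subexponentially as $t\to-\infty$. Letting $t\to-\infty$ in
\[
\f Dv=(\f T_t^{-1})(T_tDT_t^{-1})(T_tv),
\]
we obtain $Y\cA_\Pi(\om)X=\{0\}$.

Let $\cZ_k$ be the set of tuples of matrices $(\Pi^0,\dots,\Pi^k)$ for which
there exist a $j$-dimensional space $X$ of columns and an $(\hn+j)$-dimensional
space $Y$ of rows such that
\begin{equation}\label{3.2}
(I-\Pi^0)X=0,\qquad Y\Pi^0=0,\qquad Y(\Pi^i-\Pi^0)X=0,\quad1\leq i\leq k.
\end{equation}
Grassmannians are projective varieties, so $\cZ_k$ is the common zero set of a
family of polynomials. By what we have proved, for each $\l\in E$ and almost
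every sample,
\[
\bigl(\Pi(\om_0,\l+i0),\dots,\Pi(\om_k,\l+i0)\bigr)\in\cZ_k,\qquad k\geq1.
\]
By Fubini's theorem, for almost every sample this holds for a.e.\ $\l\in E$. A
polynomial in the entries of the $\Pi(\om_i,\l)$ is of bounded type in $\bC_+$.
It vanishes identically if its boundary values vanish on a set of positive
measure. Hence a.s.\ $(\Pi(\om_0,\l),\dots,\Pi(\om_k,\l))\in\cZ_k$ for all
$\l\in\bC_+$ and all $k$.

Finally, fix $\l\in\bC_+$. By \eqref{2.1}, a.s.\ the differences
$\Pi(\om_i,\l)-\Pi(\om_0,\l)$, $i\leq k$, span $\cA(\om_0,\l)$ for large $k$.
Then \eqref{3.2} is the required statement.
\end{proof}

\begin{definition}
A space $\cA$ of operators from $V$ to $U$ is \emph{transitive} if for all
nonzero $v\in V$ and $\f\in U^*$ there is $D\in\cA$ with $\f Dv\neq0$.
\end{definition}

Theorem \ref{th1.1} with $j=1$ and Proposition \ref{pr2.1} give the following
criterion.

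\begin{corollary}\label{cor3.3}
Let {\rm(W1)--(W3)} hold. Suppose that for some $\l_0\in\bC_+$ the space
$\cA(\om,\l_0)$ is transitive with positive probability. Then exactly $\hn$
exponents vanish for a.e.\ real $\l$. Moreover, a.s.\
$\rank\im M(\om,\l+i0)=\hn$ for a.e.\ real $\l$.
\end{corollary}

\section{A particular case: operators on a strip}
\begin{proof}[Proof of Theorem \ref{th1.3}]
Write $(H_\om u)(n)=u(n+1)+u(n-1)+Q_\om(n)u(n)$ with $u(n)\in\bC^W$. Here
$Q_\om(n)$ is tridiagonal, with off-diagonal entries $1$ and diagonal entries
$q_\om(n,k)$. Let $\cF_t$ be generated by $Q_\om(n)$, $n<t$. Take $(u(0),u(-1))$
as the initial data of a solution and put $[u,u]=2\im(u(0),u(-1))$. One step
increases this form by $2\im\l\,|u(0)|^2$. So (W1)--(W3) hold with $\nu_\pm=W$.

Let $m_-(\om)$ be the diagonal block at $n=-1$ of the resolvent of the
restriction of $H_\om$ to $n\leq-1$. Let $m_+(\om)$ and $G(\om)$ be the diagonal
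blocks at $n=0$ of the resolvents on $n\geq0$ and on $\bZ$. Then
$G^{-1}=m_+^{-1}-m_-$. The spaces $U$ and $V$ are given by $u(-1)=-m_-u(0)$ and
by $u(0)=-m_+u(-1)$, respectively.

We use $u(0)$ as the coordinate on $U$ and $h=u(-1)+m_-u(0)$ as the coordinate
on $\bC^{2W}/U\cong V$. The vector of $V$ with coordinate $h$ has $u(0)=-Gh$.
Hence $\cA(\om,\l)$ is identified with $\cA_G(\om)$. Put
\[
m=m_-(S\om)=(Q_\om(0)-\l-m_-(\om))^{-1}
=-\l^{-1}\bigl(I+\l^{-1}Q_\om(0)+O(\l^{-2})\bigr).
\]
One step sends $h$ to $-mh$, and it sends the coordinate $u(0)$ on $U$ to
$-m^{-1}u(0)$. So Lemma \ref{lem3.1}, 1) takes the form
\begin{equation}\label{4.1}
\cA(\om,\l)=m\,\cA(S\om,\l)\,m.
\end{equation}

Let $\l\to\infty$ along a sequence on the ray $\arg\l=\pi/4$. Passing to a
subsequence, we may assume that the distribution of $\cA(\om,\l)$ converges
weakly to a measure $\kappa$ on the compact set of all subspaces of
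$\bC^{W\times W}$. Put $\overline Q=\bE Q_\om(0)$ and $\theta=e^{-i\pi/4}$, fix
$s>0$, and iterate \eqref{4.1} $\lfloor s|\l|\rfloor$ times. In either order of
the factors,
\[
\prod_{0\leq n<\lfloor s|\l|\rfloor}\bigl(I+\l^{-1}Q_\om(n)+O(\l^{-2})\bigr)
\longrightarrow e^{s\theta\overline Q}\qquad\text{a.s.}
\]
Indeed, split the product into $p$ nearly equal blocks. By the ergodic theorem
each block is $I+s\theta\overline Q/p+O(p^{-2})+o(1)$, and $p$ is arbitrary.
Since $S$ preserves $\bP$, it follows that $\kappa$ is invariant under the flow
$D\mapsto e^{s\theta\overline Q}De^{s\theta\overline Q}$.

On every exterior power of $\bC^{W\times W}$ the generator of this flow is
diagonalizable with eigenvalues in $\theta\bR$, and $\re\theta\neq0$. Hence
every recurrent subspace is fixed. By the Poincar\'e recurrence theorem,
$\kappa$-a.e.\ subspace is invariant under the flow.

Next, with positive probability $e_1e_1^\top$ lies in the span of the
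differences $Q_{\om_i}(0)-Q_{\om_0}(0)$. Otherwise the first diagonal entry
would a.s.\ be an affine function of the other ones on the support of the
conditional distribution of $Q_\om(0)$, contrary to the hypothesis. Since
$G=-\l^{-1}I-\l^{-2}Q_\om(0)+O(\l^{-3})$, on this event the distance from
$e_1e_1^\top$ to $\cA(\om_0,\l)$ tends to zero. Thus $\kappa$ gives positive
mass to the invariant subspaces containing $e_1e_1^\top$.

Every such subspace is transitive. Indeed, $e_1$ is cyclic for the symmetric
tridiagonal matrix $\overline Q$. So for nonzero $\f$ and $v$ the entire
functions $\f e^{s\theta\overline Q}e_1$ and $e_1^\top e^{s\theta\overline Q}v$
of $s$ are not identically zero, and neither is their product. Transitivity is
an open condition. Therefore $\cA(\om,\l)$ is transitive with positive
probability for some $\l\in\bC_+$, and Corollary \ref{cor3.3} applies. The
statement on the spectrum follows from the statement on the exponents by
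\cite{KS}.
\end{proof}

\begin{remark}\label{rem4.1}
Let $W=3$ and let the potential vanish outside the middle row. On functions that
are odd under the reflection of the strip, $H_\om$ acts as the free operator. So
the boundary site in Theorem \ref{th1.3} cannot be replaced by an arbitrary one.
\end{remark}

\section{Applications to differential operators}
In this section we prove Theorem \ref{th1.2}. Dividing by a constant, we may
assume that $P$ is monic. After a constant linear change of the vector
$(y,y',\dots,y^{(N-1)})$, the equation $L_\om y=\l y$ becomes a definite system
\eqref{1.1} with $\nu_+=\lfloor N/2\rfloor$ (see \cite{KR} and
\cite[Section 7]{AMM}). The measure in the Nevanlinna representation of $M$ is a
spectral matrix of $L_\om$ \cite[Sections 8--10]{Wei}. Hence the absolutely
continuous multiplicity of $L_\om$ equals $\rank\im M(\om,\l+i0)$ a.e. It
therefore suffices to verify the hypothesis of Corollary \ref{cor3.3}.

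\subsection{Solutions at high energies}
Put $p(\mu)=i^{-N}P(i\mu)$, $\l=i^Nz^N$ and $\e=e^{2\pi i/N}$. The polynomial
$p$ is real, monic and of the same parity as $N$. Hence for large $|z|$ the
equation $p(\mu)=z^N$ has a holomorphic solution $\mu(z)=z+O(1/z)$, which is odd
and is real on the real axis. All the roots are $\mu_j=\mu(\e^jz)$,
$j\in\bZ/N\bZ$. The substitution $y^{(k)}=\sum_j\mu_j^kw_j$, $0\leq k<N$, gives
\begin{equation}\label{5.1}
w'=\bigl(\diag(\mu_j)+q(x)R(z)\bigr)w,\qquad
R_{lj}=r_l:=-\frac{i^{-N}}{p'(\mu_l)},\qquad|r_l|\asymp|z|^{1-N}.
\end{equation}
From now on we use the coordinates $w$.

We call the numbers $\a=\e^l-\e^j$ \emph{weights}. A circle has at most two
chords with a given nonzero vector. So a nonzero weight determines the pair
$(l,j)$ if $N$ is odd. If $N=2n$, it determines the pair up to the substitution
\begin{equation}\label{5.2}
(l,j)\mapsto(j+n,l+n).
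\end{equation}
The rays $\arg z\in(\pi/N)\bZ$ will be called \emph{Stokes rays}, and $d(z)$
denotes the distance from $z$ to their union. For $\a\neq0$ the line $\re z\a=0$
consists of two Stokes rays. On this line $\e^lz$ and $\e^jz$ are complex
conjugate, hence so are $\mu_l$ and $\mu_j$. Since $\mu'(z)=1+O(z^{-2})$, it
follows that
\begin{equation}\label{5.3}
\re(\mu_l-\mu_j)=(1+O(|z|^{-2}))\re z\a.
\end{equation}
Fix a large constant $\rho$. The $2N$ components of the set where $|z|>\rho$ and
$|z|^{N-1}d(z)>\rho$ will be called \emph{chambers}. In a given chamber we write
$j\prec l$ if $\re\mu_j<\re\mu_l$.

\begin{lemma}\label{lem5.1}
1) In every chamber there is a decomposition $\bC^N=\bigoplus_jE_j(\om,z)$ into
lines. The corresponding projections are holomorphic in $z$ and measurable in
$\om$, and uniformly in $\om$
\begin{equation}\label{5.4}
\Pi_j(\om,z)=e_je_j^\top+O\bigl(|z|^{1-N}/d(z)\bigr).
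\end{equation}
The transfer matrix from $0$ to $x$ maps these lines to the lines of the
potential $q(\cdot+x)$. The spaces $\bigoplus_{l\succeq j}E_l$ depend only on
the past. A solution starting in $E_j$ satisfies
\begin{equation}\label{5.5}
w=w_j\bigl(e_j+O(|z|^{1-N}/d(z))\bigr),\qquad
w_j'=\bigl(\mu_j+O(|z|^{1-N})\bigr)w_j.
\end{equation}

2) Let $z_0$ be the unit vector of a Stokes ray. The functions
$\sum_j\re(z_0\e^j)\,\Pi_j$ in the two adjacent chambers have a common bounded
holomorphic extension to the sector $|z|>\rho$, $|\arg(z/z_0)|<3\pi/(4N)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a set of indices for which the gap
$g=\min_{l\notin\Lambda}\re\mu_l-\max_{j\in\Lambda}\re\mu_j$ exceeds a large
multiple of $|z|^{1-N}$. Let $D_1,D_2$ and $R_{ik}$ be the blocks of
$\diag(\mu_j)$ and $R$ corresponding to $\Lambda$ and its complement. Consider
the equation
\[
Z(x)=-\int_x^\infty q(s)\,e^{(x-s)D_2}
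(R_{21}+R_{22}Z-ZR_{11}-ZR_{12}Z)(s)\,e^{(s-x)D_1}\,ds.
\]
The two exponentials contribute at most $e^{-g(s-x)}$. So the right side is a
contraction of the unit ball of $L^\infty$. Its fixed point is
$O(|z|^{1-N}/g)$, is holomorphic in $z$, and satisfies the Riccati equation of
\eqref{5.1}. Hence the graphs of $Z(x)$ form a space $V_\Lambda$ of solutions.

Interchanging the blocks and integrating from $-\infty$, we obtain a
complementary space $U_\Lambda$ of solutions. Its value at $0$ depends only on
the past. Up to $O(|z|^{1-N})$, the growth rates in $V_\Lambda$ are at most
$\max_{j\in\Lambda}\re\mu_j$, and those in $U_\Lambda$ are at least
$\min_{l\notin\Lambda}\re\mu_l$. Thus $V_\Lambda$ and $U_\Lambda$ are
characterized by growth at $+\infty$ and at $-\infty$, respectively. In
particular, $V_\Lambda$ increases and $U_\Lambda$ decreases with $\Lambda$.

Let $\Pi_\Lambda$ be the projection onto $V_\Lambda$ along $U_\Lambda$ at $x=0$.
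By \eqref{5.3}, in a chamber it is defined for every initial segment $\Lambda$
of the order $\prec$. The differences of consecutive $\Pi_\Lambda$ are the
required $\Pi_j$. Formula \eqref{5.5} follows from \eqref{5.4} and \eqref{5.1}.

The function in 2) is a linear combination of the identity and of the
$\Pi_\Lambda$ with $\Lambda=\{j:\re z_0\e^j<\mathrm{const}\}$. The gaps of these
sets are positive up to the neighbouring Stokes rays. So $g\geq c|z|$ in the
sector, with some $c>0$.
\end{proof}

\subsection{The Lie algebra of a sample}
For a sample $(\om_i)$ and $z$ in a chamber put
\[
A_i=\sum_j\e^j\,\Pi_j(\om_i,z),\qquad A=A_0,\qquad E_j=E_j(\om_0,z),\qquad
\gu=\bigoplus_{j\prec l}\operatorname{Hom}(E_j,E_l).
\]
All the $\om_i$ have the same past. So the $A_i$ preserve a common flag and have
the same eigenvalues on its successive quotients, that is, $A_i\in A+\gu$. Let
$\gG$ be the Lie algebra generated by all the $A_i$. Then $\gG=\bC A\oplus\gn$,
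where $\gn=\gG\cap\gu$. The operator $\ad A$ acts on
$\operatorname{Hom}(E_j,E_l)$ as multiplication by $\e^l-\e^j$. Hence $\gn$ is a
sum of eigenspaces,
\[
\gn=\bigoplus_{\re z\a>0}\gn_\a.
\]

The space $\gn_\a$ is spanned by countably many holomorphic functions of $z$,
namely the $\a$-components of the Lie monomials in the $A_i$. So its dimension
takes its maximal value outside a discrete subset of the chamber. We call this
value the \emph{multiplicity} of $\a$ in the chamber.

The orbit of $A$ under conjugation by the unipotent group $\exp\gn$ is open in
$A+\gn$, because $\ad A$ is invertible on $\gn$. It is also closed, as is every
orbit of a unipotent algebraic group in an affine space. Therefore
\begin{equation}\label{5.6}
A_i=C_iAC_i^{-1},\qquad\Pi_j(\om_i,z)=C_i\Pi_j(\om_0,z)C_i^{-1},\qquad
C_i\in\exp\gn.
\end{equation}

\begin{definition}
A function $K(\om,z)=\sum_jk_j\Pi_j(\om,z)$ is \emph{admissible} in a chamber in
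each of the following cases:

1) $k_j=\re z_0\e^j$, where $z_0$ is the unit vector of an adjacent Stokes ray;

2) $k_j=1$ for the first $\lfloor N/2\rfloor$ indices in the order $\prec$, and
$k_j=0$ otherwise.
\end{definition}

In both cases $k_j$ is monotone with respect to $\prec$, and $k_l-k_j$ is a
function $k(\a)$ of the weight $\a=\e^l-\e^j$. In case 2) with $N=2n$ this
follows from \eqref{5.2} and the equality $k_j+k_{j+n}=1$.

\begin{lemma}\label{lem5.3}
Almost every sample has the following property. Let $K$ be admissible in a
chamber, and put $K_i=K(\om_i,z)$. Then, outside a discrete subset of the
chamber,
\begin{equation}\label{5.7}
\spn_i(K_i-K_0)=\bigoplus_{k(\a)\neq0}\gn_\a.
\end{equation}
\end{lemma}
\begin{proof}
The right side of \eqref{5.7} equals $(\ad K_0)\gn$. It is an ideal of $\gn$,
since the nonzero numbers $k(\a)$ occurring in $\gn$ all have the same sign. By
\eqref{5.6} we have $K_i=\exp(\ad X)K_0$ with $X\in\gn$. So $K_i-K_0$ belongs to
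this ideal.

For the opposite inclusion it suffices to show that $\cL(z)=\spn_iK_i$ is
invariant under all the operators $\ad A_i$. Indeed, $\cL(z)$ is then invariant
under $\ad\gn$ and contains $(\ad K_0)\gn$. Since $K_0\notin\gu$, this gives
\eqref{5.7}.

Let $\mathcal O$ be the nonempty open part of the chamber in which $|z|$ is
large and the numbers $\re z\a$ for distinct weights differ by more than $1$.
Fix $z\in\mathcal O$. By \eqref{5.5}, the Lyapunov exponent of the cocycle
$D\mapsto TDT^{-1}$ on $\operatorname{Hom}(E_j,E_l)$ is
$\re z(\e^l-\e^j)+O(1/|z|)$. So every Oseledets space of this cocycle lies in a
single eigenspace of $\ad A$. Lemma \ref{lem3.1}, 1), applied to $F=K(\cdot,z)$,
shows that $\cL_F$ is an invariant bundle. Hence for a.e.\ $\om$ the space
$\cL_F(\om)$ is invariant under $\ad\sum_j\e^j\Pi_j(\om,z)$. By \eqref{2.1},
a.s.\ $\cL(z)$ is invariant under every $\ad A_i$. This holds a.s.\ for all $z$
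in a countable dense subset of $\mathcal O$ at once.

Let $r$ be the maximal dimension of $\cL(z)$ in the chamber, and choose
$g=K_{i_1}\wedge\dots\wedge K_{i_r}\not\equiv0$. The holomorphic functions
$((\ad A_i)K_{i'})\wedge g$ vanish on a dense subset of $\mathcal O$, hence in
the whole chamber. This proves the invariance of $\cL(z)$ wherever $g(z)\neq0$.
\end{proof}

In the next two lemmas we fix a sample with this property.

\subsection{Crossing a Stokes ray}
\begin{lemma}\label{lem5.4}
A nonzero weight $\a$ has the same multiplicity in all chambers lying in the
half-plane $\re z\a>0$.
\end{lemma}
\begin{proof}
Let $z_0$ be the unit vector of a Stokes ray. For the weights with
$\re z_0\a>0$ let $\delta_\pm(\a)$ be the multiplicities in the two adjacent
chambers. Put $\delta_\pm(0)=1$, and put $\delta_\pm(\a)=0$ for the remaining
weights. We must show that $\delta_+=\delta_-$.

Let $K$ be the function from Lemma \ref{lem5.1}, 2), and put $\zeta=(z/z_0)^N$.
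Choose $g=K_{i_1}\wedge\dots\wedge K_{i_r}\not\equiv0$ with $r$ maximal. This
function is bounded and holomorphic for $|\zeta|>\rho^N$, $|\arg\zeta|<3\pi/4$.

The exterior products of $r$ distinct matrix units $e_le_j^\top$ form an
orthonormal basis of $\bigwedge^r\bC^{N\times N}$. Let $\mathcal W_\pm$ be
spanned by the basis vectors that contain exactly $\delta_\pm(\a)$ factors of
each weight $\a$. If $\delta_+\neq\delta_-$, then $\mathcal W_+$ and
$\mathcal W_-$ are spanned by disjoint sets of basis vectors.

Consider the points $\zeta=x\pm ih$, where $h$ is a large constant and
$x\to+\infty$. At these points $|z|^{N-1}d(z)\asymp h$, so they lie in the two
chambers. By \eqref{5.4} the matrix $\Theta=\sum_j\Pi_j(\om_0,z)e_je_j^\top$
equals $I+O(1/h)$, and $\Theta^{-1}A\Theta=\diag(\e^j)$. By Lemma \ref{lem5.3},
outside a discrete set,
\[
\spn_iK_i=\bC K_0\oplus\bigoplus_{\re z_0\a>0}\gn_\a.
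\]
So conjugation by $\Theta^{-1}$ carries $g(x\pm ih)$ into $\mathcal W_\pm$. By
continuity this holds at the exceptional points as well. Fix $h$ so large that,
for large $x$, the coordinates belonging to $\mathcal W_\pm$ account for at
least $9/10$ of $|g(x\pm ih)|^2$.

Now apply Lemma \ref{lem2.2} to the coordinates of $g$ that are not identically
zero. Along a sequence of $x$, each of them has asymptotically equal values at
$x+ih$ and $x-ih$. This is impossible if the two sets of basis vectors are
disjoint. Hence $\delta_+=\delta_-$.
\end{proof}

\subsection{Occurrence of all weights}
\begin{lemma}\label{lem5.5}
Suppose that the potentials $q_{\om_i}$ are not all equal. Then every nonzero
weight $\a$ has positive multiplicity in the chambers with $\re z\a>0$.
\end{lemma}
\begin{proof}
Assume the contrary for $\a=\e^l-\e^j$. By Lemma \ref{lem5.4}, $\gn_\a=\{0\}$
throughout all chambers of the half-plane $\re z\a>0$. Choose $i$ with
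$f:=q_{\om_i}-q_{\om_0}\neq0$. Objects belonging to $\om_i$ will carry a tilde.
The matrix $C=C_i$ from \eqref{5.6} satisfies
\begin{equation}\label{5.8}
C=\sum_k\widetilde\Pi_k\Pi_k,\qquad\Pi_l(\log C)\Pi_j=0.
\end{equation}
The first equality holds because $\widetilde\Pi_k\Pi_k=C\Pi_kC^{-1}\Pi_k=C\Pi_k$.
The two potentials agree to the left of $\inf\supp f\geq0$, and \eqref{5.8} is
preserved under conjugation by their common transfer matrix to that point. After
a translation we may therefore assume that $\inf\supp f=0$. For $\re s>0$ and
$\tau>0$ put
\[
\widehat f(s)=\int_0^\infty fe^{-sx}dx,\qquad
F_1(\tau)=\int_0^\infty|f|e^{-\tau x}dx,\qquad
F_2(\tau)=\int_0^\infty|f|^2e^{-2\tau x}dx.
\]

Fix $\eta\in(0,1/(2N))$ and consider large $z$ with $d(z)\geq\eta$. The
constants in the $O$-terms below may depend on $\eta$. For $a\prec b$ put
$s_{ba}=z(\e^b-\e^a)$. Then $\re s_{ba}\geq2\beta$, where
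$\beta=\eta\sin(\pi/N)$.

Let $\psi_a$ be the solution for $q_{\om_0}$ with $\psi_a(0)=\Pi_ae_a$, and let
$\f_b$ be the rows of the inverse of the fundamental matrix $(\psi_a)$. Let
$\widetilde\psi_a$ be the solution for $q_{\om_i}$ with
$\widetilde\psi_a(0)=C\psi_a(0)\in\widetilde E_a$. By \eqref{5.4} and
\eqref{5.5}, both $\psi_a(x)$ and $\widetilde\psi_a(x)$ have the form
\[
\exp\bigl(z\e^ax+O(x/|z|)\bigr)\bigl(e_a+O(1/|z|)\bigr),\qquad x\geq0.
\]
The row $\f_b(x)$ has the same form, with $-z\e^b$ and $e_b^\top$ in place of
$z\e^a$ and $e_a$. We have $(\f_b\widetilde\psi_a)'=f\,\f_bR\widetilde\psi_a$,
and $\f_b\widetilde\psi_a\to0$ at $+\infty$ if $a\prec b$. So the entries of $C$
in the basis $\psi_a(0)$ satisfy
\begin{equation}\label{5.9}
C_{ba}=-\int_0^\infty f\,\f_bR\widetilde\psi_a\,dx
=-r_b\Bigl(\widehat f(s_{ba})+O\bigl(|z|^{-1}F_1(\re s_{ba}-\beta)\bigr)\Bigr),
\qquad a\prec b.
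\end{equation}
In particular, $C_{ba}=O\bigl(|z|^{1-N}F_1(\re s_{ba}-\beta)\bigr)$.

Write $s=z\a=\tau+i\xi$ with $\tau$ large. Expand the logarithm in \eqref{5.8}.
This expresses $C_{lj}$ as a linear combination of the products
$C_{a_ka_{k-1}}\cdots C_{a_1a_0}$ with $j=a_0\prec\dots\prec a_k=l$ and
$2\leq k<N$. The numbers $\tau_m=\re s_{a_ma_{m-1}}$ are at least $2\beta$, and
their sum is $\tau$. The function $F_1$ is decreasing and logarithmically
convex, so
\[
\prod_{m=1}^kF_1(\tau_m-\beta)\leq F_1(\beta)^{k-1}F_1(\tau-(2k-1)\beta)
\leq F_1(\beta)^{k-1}F_1(\tau-1).
\]
Comparing this with \eqref{5.9} for $(b,a)=(l,j)$, we obtain
\begin{equation}\label{5.10}
|\widehat f(s)|\leq c_\eta|s|^{-1}F_1(\tau-1)\qquad\text{if}\quad
d(s/\a)\geq\eta.
\end{equation}

The line $\re z\a=\tau$ crosses the Stokes rays inside the half-plane at fixed
nonzero angles, and it is far from the other rays. So the set of $\xi$ with
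$d(s/\a)<\eta$ has measure at most $c\eta$, where $c$ does not depend on $\eta$
or $\tau$. On this set we use the bound $|\widehat f(s)|\leq F_1(\tau-1)$.
Plancherel's theorem and \eqref{5.10} give
\begin{equation}\label{5.11}
2\pi F_2(\tau)=\int_\bR|\widehat f(\tau+i\xi)|^2d\xi
\leq\Bigl(c\eta+\frac{\pi c_\eta^2}\tau\Bigr)F_1(\tau-1)^2.
\end{equation}
By the Cauchy--Schwarz inequality, $F_1(\tau-1)^2\leq\frac12F_2(\tau-2)$.
Moreover, $F_2(\tau-2)/F_2(\tau)\to1$ as $\tau\to\infty$, because
$\inf\supp f=0$. So \eqref{5.11} yields $2\pi\leq c\eta/2$, which is false for
small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th1.2}}
Fix a chamber and a nonempty open subset of it in which $\l\in\bC_+$ and all
$|\re\mu_j|>1$. On this subset $\Pi(\om,\l)$ is the admissible function of the
second kind. Fix also a countable dense set $Z_0$ in the subset.

The potential is nondeterministic, so with positive probability the potentials
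of a sample are not all equal. For almost every such sample, \eqref{2.1} and
Lemmas \ref{lem5.3} and \ref{lem5.5} give a point $z\in Z_0$ with the following
property. Whenever $E_j\subset V$ and $E_l\subset U$, the space $\cA(\om_0,\l)$
contains a nonzero element $D$ of $\gn_\a$ with $\a=\e^l-\e^j$.

We claim that $D_{lj}\neq0$, where entries are taken in a basis $\psi_k\in E_k$.
For odd $N$ this is the only entry of weight $\a$. Let $N=2n$. Since $p$ is
even, the bilinear Lagrange bracket $\sigma$ of $p(d/dx)$ is constant on pairs
of solutions with the same $\l$ and the same potential. It is nondegenerate and
does not depend on the potential. By \eqref{5.5} and the equality
$\mu_{k+n}=-\mu_k$, it pairs the line $E_k(\om_i,z)$ only with
$E_{k+n}(\om_i,z)$. Hence all the $A_i$ are skew with respect to $\sigma$, and
so is every element of $\gG$. This gives
\[
D_{lj}\,\sigma(\psi_l,\psi_{l+n})=-D_{j+n,l+n}\,\sigma(\psi_j,\psi_{j+n}).
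\]
So the entries related by \eqref{5.2} vanish only simultaneously, and the claim
follows.

Now let $v\in V$ and $\f\in U^*$ be nonzero. Let $j$ be the first index with
$v_j\neq0$ and $l$ the last index with $\f_l\neq0$, in the order $\prec$. Every
other pair $(l',j')$ with $\f_{l'}v_{j'}\neq0$ satisfies
$\re z(\e^{l'}-\e^{j'})<\re z(\e^l-\e^j)$, so it has a different weight. For the
element $D$ chosen above we therefore get $\f Dv=\f_lD_{lj}v_j\neq0$. Thus
$\cA(\om_0,\l)$ is transitive.

Since $Z_0$ is countable, there is one $\l\in\bC_+$ for which this happens with
positive probability. Corollary \ref{cor3.3} completes the proof. \qed

\begin{remark}\label{rem5.6}
1) Let $q_\om$ be nondeterministic and smooth, with bounded derivatives. The
sixth-order operator $((i\,d/dx)^3+q_\om)^2$ has nondeterministic coefficients.
By Theorem \ref{th1.2}, 2) its absolutely continuous spectrum is $[0,\infty)$.
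Thus Kotani's theorem does not extend to all scalar operators of even order, and
a hypothesis beyond nondeterminism is needed in Corollary \ref{cor3.3}.

2) The parity of $P$ was used in \eqref{5.3} and in the construction of
$\sigma$. We do not know whether it can be omitted.
\end{remark}

\end{document}
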